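\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The exact rate of a Milstein-type scheme]{The exact almost sure rate of the Milstein-type scheme without L\'evy area terms for SDEs driven by fractional Brownian motion}
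\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deya, Neuenkirch and Tindel conjectured that their Milstein-type scheme for equations driven by a fractional Brownian motion with $H>1/3$ has almost sure uniform error $O(\sqrt{\log n}\,(n^{-H}+n^{1/2-2H}))$. We prove this under their assumptions and extend it to every $H>1/4$. We also show that the bound is sharp: the error at the grid points obeys a law of the logarithm with an explicit constant. The exact $L^p$ rate and the limit law of the error are obtained in the same range.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $B=(B^1,\dots,B^m)$ be a fractional Brownian motion (fBm) with Hurst parameter $H$. Its components are independent centered Gaussian processes whose increments $\delta B^i_{st}=B^i_t-B^i_s$ have variance $|t-s|^{2H}$. The iterated integrals of its piecewise linear interpolations converge to a rough path $\bB$ if $H>1/4$, and they fail to converge if $H\le 1/4$, see \cite{CQ,FV}. We consider the rough differential equation
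\begin{equation}\label{sde}
Y_t=y_0+\sum_{i=1}^m\int_0^tV_i(Y_u)\,dB^i_u,\qquad t\in[0,T],\quad y_0\in\R^d,
\end{equation}
under the usual integer smoothness condition for well-posedness.

\begin{hypothesis}\label{hyp}
We have $1/4<H<1$. The vector fields $V_i$ belong to $C^3_b(\R^d;\R^d)$ if $H>1/3$, and to $C^4_b(\R^d;\R^d)$ if $H\le1/3$.
\end{hypothesis}

Set $h=T/n$, $t_k=kh$ and $f_{ij}=DV_j\,V_i$. Deya, Neuenkirch and Tindel \cite{DNT} introduced the scheme $Z^n_0=y_0$,
\begin{equation}\label{scheme}
Z^n_{t_{k+1}}=Z^n_{t_k}+\sum_iV_i(Z^n_{t_k})\,\delta B^i_{t_kt_{k+1}}+\frac12\sum_{i,j}f_{ij}(Z^n_{t_k})\,\delta B^i_{t_kt_{k+1}}\delta B^j_{t_kt_{k+1}},
\end{equation}
interpolated linearly between grid points. It modifies Davie's scheme \cite{Da} so that only increments of $B$ have to be simulated. Write $\|f\|_{\gamma,\infty,T}=\sup_t|f_t|+\sup_{s<t}|f_t-f_s|/(t-s)^\gamma$. The main theorem of \cite{DNT} bounds $\|Y-Z^n\|_{\gamma,\infty,T}$ by a random multiple of $\sqrt{\log n}\,n^{-(H-\gamma)}$ for $1/3<\gamma<H$. The authors conjectured that, for $H>1/3$ and $C^3_b$ coefficients, there is a finite random variable $\Theta$ with
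\begin{equation}\label{conj}
\sup_{t\le T}|Y_t-Z^n_t|\le\Theta\,\sqrt{\log n}\,\big(n^{-H}+n^{-(2H-1/2)}\big).
\end{equation}

The exponent $\rho:=2H-1/2$, which comes from the discretisation of the L\'evy area \cite{NTU}, has since been confirmed in several senses. For $H>1/2$, Hong, Huang and Wang \cite{HHW} proved the $L^p$ rate $\rho$, which gives \eqref{conj} in that range. For $1/4<H\le 1/2$ and sufficiently smooth coefficients, the rate $\rho-\eps$ was obtained for Wong--Zakai approximations and third order schemes by Friz and Riedel \cite{FR}, and in $L^p$ by Bayer, Friz, Riedel and Schoenmakers \cite{BFRS}. Huang \cite{Hu} showed that the second order scheme \eqref{scheme} also converges for $1/4<H<1/2$. The almost sure rate there is $\min(\rho,H-1/\lambda)-\eps$ for $\mathrm{Lip}^\lambda$ coefficients with $\lambda>3+1/H$. Liu and Tindel \cite{LT} found the limit law of the error of a modified Euler scheme for $1/3<H<1/2$. Aida and Naganuma \cite{AN1,AN2} obtained the exact $L^p$ rate and the limit law for \eqref{scheme} on dyadic grids, for $1/3<H\le1/2$ and $C^4_b$ coefficients, and left the case $H\le1/3$ open.

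For $H\le1/2$ and general $n$, the almost sure bounds in these works lose a power $n^\eps$. Our first result removes the loss.

\begin{theorem}\label{thm1}
Assume Hypothesis \ref{hyp} and let $0\le\gamma<H$. There is a random variable $\Theta$ with finite moments of all orders such that, almost surely, for all $n\ge2$,
\begin{equation}\label{main}
\|Y-Z^n\|_{\gamma,\infty,T}\le\Theta\,\sqrt{\log n}\,\big(n^{-(H-\gamma)}+n^{-(2H-1/2)}\big).
\end{equation}
Moreover, $\big(\E\max_k|Y_{t_k}-Z^n_{t_k}|^p\big)^{1/p}\le C_p\,n^{-(2H-1/2)}$ for every $p\ge1$.
\end{theorem}

The case $\gamma=0$ is the conjecture \eqref{conj}, and the case $\gamma>1/3$ is the theorem of \cite{DNT}, now with an integrable constant.

The second result gives the exact almost sure size of the error. Let $\Phi_{st}$ be the flow of \eqref{sde}, and put $J_{s,t}=D\Phi_{st}(Y_s)$ and $[V_i,V_j]=f_{ij}-f_{ji}$. Define the random matrices
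\[
\Sigma_t=\sum_{i<j}\int_0^t\big(J_{s,t}[V_i,V_j](Y_s)\big)^{\otimes2}\,ds,
\]
whose operator norms we denote by $\|\Sigma_t\|$, and the constant $\kappa_H>0$ given by
\begin{equation}\label{kappa}
\kappa_H^2=\frac{\Gamma(2H+1)^2\sin^2(\pi H)}{\pi}\sum_{k\ge1}\int_\R\frac{\sin^2\xi}{|\xi(2\pi k-\xi)|^{2H+1}}\,d\xi .
\end{equation}

\begin{theorem}\label{thm2}
Under Hypothesis \ref{hyp}, almost surely,
\[
\limsup_{n\to\infty}\frac{\max_k|Y_{t_k}-Z^n_{t_k}|}{h^{2H-1/2}\sqrt{2\log n}}=\kappa_H\,\sup_{t\le T}\|\Sigma_t\|^{1/2}.
\]
If $H<1/2$, the same holds with $\sup_{t\le T}|Y_t-Z^n_t|$ in the numerator.
\end{theorem}

For the third result, let $\ba_{st}$ be the L\'evy area of a planar fBm over $[s,t]$, and set $r(x)=\E[\ba_{01}\ba_{x,x+1}]$ and $\varsigma_H^2=\sum_{k\in\mathbb Z}r(k)$. Let $\cE^n$ be the piecewise linear path with $\cE^n_{t_k}=Y_{t_k}-Z^n_{t_k}$.

\begin{theorem}\label{thm3}
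Under Hypothesis \ref{hyp}, $(B,h^{1/2-2H}\cE^n)$ converges in law in $C([0,T];\R^{m+d})$ to $(B,U)$, where
\[
U_t=\varsigma_H\sum_{i<j}\int_0^tJ_{s,t}[V_i,V_j](Y_s)\,dW^{ij}_s
\]
and $W$ is a standard Brownian motion independent of $B$.
\end{theorem}

The proof has a pathwise part and a probabilistic part. In the first we compare the scheme directly with the exact flow, corrected by four explicit sums of iterated integrals. Only one derivative of the flow is used, which is why Hypothesis \ref{hyp} suffices. In the second we show that these sums are $O(h^\rho\sqrt{\log n})$. Two of them are cubic in $B$, so moment bounds alone would give too high a power of $\log n$. We use instead that they are Gaussian once all but one component of $B$ is fixed.

Several ingredients are borrowed. The induction in Section \ref{sec:path} is Davie's \cite{Da}, in the almost flow form of \cite{BL}. The treatment of weighted sums of areas by discrete sewing goes back to \cite{LT}, and the cancellation of the third order terms for $H\le 1/3$ was observed in \cite{Hu}. The Gaussian comparison in Section \ref{sec:lol} follows \cite{Ch,NPV,Ko}.

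\begin{remark}
Suppose that $[V_i,V_j](y_0)\ne0$ for some $i,j$. Then the limit in Theorem \ref{thm2} is almost surely positive, so the term $\sqrt{\log n}\,n^{-\rho}$ in \eqref{main} cannot be improved. By Theorem \ref{thm3}, neither can the $L^p$ rate. The other term in \eqref{main} is attained already for $Y=B$, see \cite{HPS,DNT}. For $H\ge1/2$ we do not identify the exact constant between grid points.
\end{remark}

\begin{remark}
The constant $\kappa_H$ is not the standard deviation $\varsigma_H$ of Theorem \ref{thm3}. We shall see that $\kappa_H^2=\varsigma_H^2-\int_\R r$. The errors for nearby values of $n$ share a component of variance $\int_\R r$, which varies too slowly to contribute. For Brownian motion $r(x)=\frac14(1-|x|)_+^2$, so $\varsigma^2_{1/2}=1/4$ and $\kappa^2_{1/2}=1/12$. The closest result that we know is the law of the iterated logarithm of \cite{CCH}, for equations with additive noise along geometric sequences of step sizes.
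\end{remark}

Section \ref{sec:pre} collects standard facts. Section \ref{sec:area} contains the estimates on L\'evy areas, and Section \ref{sec:err} the proofs of the three theorems.

\section{Rough differential equations and Wiener chaos}\label{sec:pre}

By scaling we take $T=1$, so $h=1/n$. Unrestricted repeated indices $i,j,l$ are summed. We write $C$ for constants and $\Theta$ for non-negative random variables with finite moments of all orders. Both may change from line to line, and neither depends on the grids or on the time variables. Put $H_0=\min(H,\frac12)$, $\nu=(H-\frac12)_+$ and
\[
\alpha=H_0-\eta,\qquad\beta=\tfrac12-\eta,\qquad\mu=1+\eta .
\]
Here $\eta>0$ is so small that $6\eta\le2H_0-\frac12$, that $\alpha>\frac13$ if $H>\frac13$, and that $3\eta\le\min(H-\frac12,1-H)$ if $H>\frac12$. Then
\begin{equation}\label{exps}
\tfrac14<\alpha\le\beta,\quad 2\alpha+\beta\ge\mu+\eta,\quad0<2\alpha-\beta\le\rho-\eta,\quad\nu\le\beta,\quad H\le2\alpha .
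\end{equation}

\subsection{Increments}
For a function $R_{st}$ of grid points $s<t$, put $\|R\|_\lambda=\max|R_{st}|/(t-s)^\lambda$ and $\delta R_{sut}=R_{st}-R_{su}-R_{ut}$. The discrete sewing lemma \cite[Lemma 2.5]{LT} states the following. If $R$ vanishes at consecutive grid points and $|\delta R_{sut}|\le c\,(t-s)^\mu$ for all $s<u<t$, then $\|R\|_\mu\le C_\mu c$.

\subsection{The flow}
Let $\bB^{ij}_{st}$ and $\bB^{ijl}_{st}$ be the iterated integrals of $B$, the first index being the innermost, and put $f_{lij}=Df_{ij}\,V_l$. The homogeneous $\lambda$-H\"older norm of $\bB$ has all moments for every $\lambda<H$, see \cite[Chapter 15]{FV}. So there is $M\ge1$ with all moments such that
\[
\max\big(|\delta B_{st}|,\|\bB\|_{1/\alpha\text{-var};[s,t]}\big)\le\tau_{st}^\alpha,\qquad\tau_{st}:=M(t-s).
\]

\begin{proposition}\label{flow}
Almost surely, the maps $\Phi_{st}$ form a flow of $C^1$ diffeomorphisms, $D\Phi_{st}(y)$ is jointly continuous, and the following hold for all $y\in\R^d$ and $s<t$.
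\begin{enumerate}
\item[(a)] If $\tau_{st}\le1$, then $|\Phi_{st}(y)-y-V_i(y)\delta B^i_{st}|\le C\tau_{st}^{2\alpha}$.
\item[(b)] If $\tau_{st}\le1$, then $|D\Phi_{st}(y)-I-DV_i(y)\delta B^i_{st}|\le C\tau_{st}^{2\alpha}$.
\item[(c)] For some $\Theta_0\ge1$ with all moments,
\[
|\Phi_{st}(y)-y-V_i(y)\delta B^i_{st}-f_{ij}(y)\bB^{ij}_{st}-f_{ijl}(y)\bB^{ijl}_{st}|\le\Theta_0(t-s)^{4(H-\eta)} .
\]
\item[(d)] $L=\sup_{s\le t,\,y}|D\Phi_{st}(y)|$ has finite moments of all orders.
\end{enumerate}
\end{proposition}

These facts are standard. Items (a) and (c) are Euler estimates \cite[Corollary 10.15]{FV}, and the flow property is in \cite[Chapter 11]{FV}. The Jacobian solves a linear equation driven by the rough integral $\int DV_i(\Phi_{su}(y))\,dB^i_u$, and (b) is the first order expansion of this equation and of this integral. The same equation gives $|D\Phi_{st}|\le C$ whenever $\|\bB\|_{1/\alpha\text{-var};[s,t]}\le1$. By \cite[Section 6]{CLL}, the number of such intervals needed to cover $[0,1]$ has all exponential moments, and (d) follows.

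From (b), (c) and (d) we get
\begin{equation}\label{YJ}
|\delta Y_{st}|\le C|\delta B_{st}|+\Theta(t-s)^{2\alpha},\qquad|J_{s,t}-J_{s',t}|\le\Theta|s-s'|^\alpha .
\end{equation}

\subsection{Wiener chaos}
We use the notation of \cite{NP}, and write $\|X\|_p$ for the $L^p(\Omega)$ norm of a random variable. On a finite sum of chaoses all these norms are equivalent. For $X=I_2(f)$, let $\|X\|_*$ be the operator norm of the symmetric kernel $f$. Diagonalising $f$ gives $\log\E e^{uX}\le\frac12u^2\|X\|_2^2/(1-2|u|\|X\|_*)$ for $2|u|\|X\|_*<1$, and hence Bernstein's inequality
\begin{equation}\label{bern}
\PP\big(|X|>\|X\|_2\sqrt{2x}+2\|X\|_*\,x\big)\le2e^{-x},\qquad x>0.
\end{equation}

\begin{lemma}\label{union}
For each $n\ge2$, let $X_n^*$ be the maximum of $|X|$ over a family of at most $Cn^2$ random variables $X$.
\begin{enumerate}
\item[(i)] If all $X$ lie in a fixed finite sum of chaoses and $\|X\|_2\le1$, then $X_n^*\le\Theta n^\eta$.
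\item[(ii)] If $\PP(|X|>y\sqrt{\log n})\le2n^{-y}$ for all $y\ge4$, then $X^*_n\le\Theta\sqrt{\log n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $\E\sup_n(n^{-\eta}X_n^*)^p\le C_p\sum_nn^{2-\eta p}<\infty$ for large $p$. In case (ii), the probability that $\sup_nX_n^*/\sqrt{\log n}>y$ is at most $C\sum_{n\ge2}n^{2-y}\le C2^{-y}$.
\end{proof}

We call $\cN$ \emph{subgaussian} if $\PP(|\cN|>x)\le2e^{-x^2/2}$ for all $x>0$. Such variables satisfy the condition in (ii).

\section{Approximation of the L\'evy area}\label{sec:area}

Put $\ba^{ij}_{st}=\frac12(\bB^{ij}_{st}-\bB^{ji}_{st})=\bB^{ij}_{st}-\frac12\delta B^i_{st}\delta B^j_{st}$, $I_k=[t_k,t_{k+1}]$ and $A_k=\ba_{t_kt_{k+1}}$. Thus $A_k$ is the term that the scheme discards at step $k$.

\subsection{Preliminary tools}
Let $B(f)=\int f\,dB$ for a scalar fBm on $\R$ and a step function $f$. Then
\begin{equation}\label{spec}
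\|B(f)\|_2^2=c_H\int_\R|\hat f(\xi)|^2|\xi|^{1-2H}d\xi,\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\end{equation}
For an interval $I$, let $\fh(I)$ be the closure in $L^2(\Omega)$ of the variables $B(f)$ with $f$ supported in $I$. Let $\fh^\circ(I)$ be the closure of those for which also $\int f=0$. It has codimension at most one in $\fh(I)$.

\begin{lemma}\label{decor}
Let $X\in\fh([0,1])$ and $X'\in\fh([x,x+1])$, and suppose that $e\in\{0,1,2\}$ of these two variables lie in the corresponding space $\fh^\circ$. Then
\[
|\E[XX']|\le C(1+|x|)^{2H-2-e}\|X\|_2\|X'\|_2 .
\]
If $H=1/2$ and $|x|\ge1$, the left side vanishes.
\end{lemma}

\begin{proof}
We may assume $|x|\ge2$, $X=B(f)$ and $X'=B(g(\cdot-x))$, with step functions $f,g$ supported in $[0,1]$. Any $\varphi\in C^1([0,1])$ has a Lipschitz extension supported in $[-1,2]$ with comparable norm. This extension satisfies $\int|\hat\varphi|^2|\xi|^{2H-1}d\xi\le C\|\varphi\|_{C^1}^2$. By Parseval's identity and \eqref{spec}, $|\int f\varphi|\le C\|X\|_2\|\varphi\|_{C^1}$, and likewise for $g$. Now
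\[
\E[XX']=\iint f(u)g(v)k(u,v)\,du\,dv,\qquad k(u,v)=H(2H-1)|x+v-u|^{2H-2}.
\]
Applying the bound in each variable gives $|\E[XX']|\le C\|X\|_2\|X'\|_2\max_{p,q\le1}\|\partial_u^p\partial_v^qk\|_\infty$. If $\int f=0$ we may first subtract $k(0,v)$ from $k$, which gains a factor $|x|^{-1}$. If $\int g=0$ we may do the same in the variable $v$.
\end{proof}

Consider sums over $N$ consecutive indices $k$. By scaling and Lemma \ref{decor},
\begin{equation}\label{orth}
\Big\|\sum X_k\Big\|_2^2\le CN^{2\nu}\sum\|X_k\|_2^2\qquad\text{for }X_k\in\fh(I_k),
\end{equation}
and the factor $N^{2\nu}$ can be omitted if $X_k\in\fh^\circ(I_k)$. The maximal correlation of the $\sigma$-fields generated by two Gaussian subspaces equals the maximal correlation of the subspaces \cite[Chapter 10]{Ja}. Hence, if $H\le1/2$ and each $F_k\in L^2$ depends only on the increments of $B$ within $I_k$, then
\begin{equation}\label{var}
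\Var\Big(\sum F_k\Big)\le C\sum\Var(F_k).
\end{equation}

For $i\ne j$, the area $\ba^{ij}_{st}$ is the $L^2$ limit of $\frac12\sum_{p,q}\sgn(q-p)\,\delta B^i_{v_pv_{p+1}}\delta B^j_{v_qv_{q+1}}$ along partitions $(v_p)$ of $[s,t]$. It is therefore the image of an antisymmetric tensor in $\fh([s,t])^{\otimes2}$ under the isometry that sends $B(f)\otimes B(g)$ to $B^i(f)B^j(g)$. Areas belonging to different pairs $i<j$ are orthogonal.

\begin{lemma}\label{area}
\begin{enumerate}
\item[(i)] For $0<\lambda\le1$, the function $r_\lambda(x)=\E[\ba_{01}\ba_{x,x+\lambda}]$ satisfies $|r_\lambda(x)|\le C(1+|x|)^{4H-6}$.
\item[(ii)] Let $X=\sum v_kA^{ij}_k$ be a sum over $N$ consecutive indices, with deterministic $|v_k|\le1$. Then $\|X\|_2\le Ch^{2H}N^{1/2}$ and $\|X\|_*\le Ch^{2H}N^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf t\in\fh(I)^{\otimes2}$ be antisymmetric, and let $\pi$ be the orthogonal projection of $\fh(I)$ onto $\fh^\circ(I)$. Since $1-\pi$ has rank at most one, $((1-\pi)\otimes(1-\pi))\mathsf t=0$. Thus $\mathsf t=\mathsf t'+\mathsf t''$ with
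\[
\mathsf t'\in\fh^\circ(I)\otimes\fh(I),\qquad\mathsf t''\in\fh(I)\otimes\fh^\circ(I),\qquad\|\mathsf t'\|,\|\mathsf t''\|\le\|\mathsf t\|.
\]
Decompose the tensors of both areas in (i) in this way, with $I=[0,1]$ and $I=[x,x+1]$. Each of the four resulting inner products involves two spaces $\fh^\circ$. Lemma \ref{decor}, applied in each tensor factor, gives (i). The $L^2$ bound in (ii) follows, as $4H-6<-1$.

Let $p_k$ and $\pi_k$ be the projections onto $\fh(I_k)$ and $\fh^\circ(I_k)$, and let $\xi,\xi'$ be unit vectors. By duality, \eqref{orth} gives $\sum\|\pi_k\xi\|^2\le C$ and $\sum\|p_k\xi'\|^2\le CN^{2\nu}$. The tensor $\mathsf t_k$ of $A^{ij}_k$ has norm $Ch^{2H}$, so
\[
\Big|\sum v_k\langle\mathsf t_k',\xi\otimes\xi'\rangle\Big|\le Ch^{2H}\sum\|\pi_k\xi\|\,\|p_k\xi'\|\le Ch^{2H}N^\nu .
\]
The same bound holds for the $\mathsf t''_k$.
\end{proof}

The next lemma lets us use random weights.

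\begin{lemma}\label{cond}
Let $H\le1/2$. Let $s<t$ be grid points, and let $v_k$ be random variables that are all functions of the same component $B^l$. There is a subgaussian variable $\cN$ such that, with sums over $s\le t_k<t$,
\begin{equation}\label{cond1}
\Big|\sum v_kA^{ij}_k\Big|\le\Theta\,h^\rho(t-s)^\beta\max_k|v_k|\;|\cN| .
\end{equation}
Here $\Theta$ does not depend on the weights. Moreover, for $p\ge1$,
\begin{equation}\label{cond2}
\Big\|\sum v_kA^{ij}_k\Big\|_p\le C_p\,h^\rho(t-s)^{1/2}\max_k\|v_k\|_{4p}.
\end{equation}
\end{lemma}

\begin{proof}
By antisymmetry we may assume $i\ne j$ and $l\ne j$. Condition on all components except $B^j$. Then $v_k$ is fixed, and $A^{ij}_k$ is a centered Gaussian element of the space $\fh(I_k)$ of $B^j$, with variance $\zeta_k=\E[(A_k^{ij})^2\,|\,B^i]$. By \eqref{orth} with $\nu=0$, the sum is conditionally centered Gaussian with variance at most $C\sum v_k^2\zeta_k$. Dividing it by its conditional standard deviation, with $0/0=0$, we find a subgaussian $\cN$ with
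\[
\Big|\sum v_kA^{ij}_k\Big|\le C\Big(\sum v_k^2\zeta_k\Big)^{1/2}|\cN| .
\]
Since $\|\zeta_k\|_p\le C_ph^{4H}$ and $2\rho=4H-1$, the inequalities of H\"older and Minkowski give \eqref{cond2}.

The variable $\zeta_k$ lies in the sum of the chaoses of order $0$ and $2$, and depends only on increments within $I_k$. Put $N=(t-s)/h$. By \eqref{var} and Lemma \ref{union}(i), simultaneously for all $n,s,t$,
\[
\sum\zeta_k\le Ch^{4H}N+\Theta h^{4H-\eta}N^{1/2}\le\Theta h^{2\rho}(t-s)^{2\beta}.
\]
In the last step we used $N^{1/2}\le N^{2\beta}=h^{2\eta-1}(t-s)^{2\beta}$. This proves \eqref{cond1}.
\end{proof}

\subsection{Approximation results}
For grid points $s<t$, with sums over $s\le t_k<t$, define
\begin{align*}
A^{ij}_{st}&=\sum A^{ij}_k,&P^{lij}_{st}&=\sum\delta B^l_{st_k}A^{ij}_k,\\
S^{ijl}_{st}&=\sum\bB^{ijl}_{t_kt_{k+1}},&Q^{ijl}_{st}&=\sum A^{ij}_k\,\delta B^l_{t_{k+1}t}.
\end{align*}
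The increments $P$ and $Q$ vanish at consecutive grid points, and
\begin{equation}\label{chen}
\delta A=\delta S=0,\qquad\delta P^{lij}_{sut}=\delta B^l_{su}A^{ij}_{ut},\qquad\delta Q^{ijl}_{sut}=A^{ij}_{su}\delta B^l_{ut}.
\end{equation}
The error of the scheme will be controlled by
\[
\Delta_n=\|A\|_\beta+\|P\|_{\alpha+\beta}+\|Q\|_{\alpha+\beta}+\|S\|_{\alpha+\beta}+\Theta_0h^\rho .
\]

\begin{proposition}\label{delta}
For all $n\ge2$ and $p\ge1$,
\[
\Delta_n\le\Theta h^\rho\sqrt{\log n},\qquad\|\Delta_n\|_p\le C_ph^\rho,\qquad\|S\|_{\alpha+\beta}\le\Theta h^{\rho+\eta}.
\]
If $H>1/2$, then also $\|P\|_\mu+\|Q\|_\mu\le\Theta\|A\|_\beta$.
\end{proposition}

\begin{proof}
Write $N=(t-s)/h$.

\emph{Step 1: the sum $S$.} Its terms are centered, being odd in $B$, and have $L^2$ norm $O(h^{3H})$. If $H\le1/2$, then \eqref{var} gives $\|S_{st}\|_2\le Ch^{3H}N^{1/2}\le Ch^{3H}N^{\alpha+\beta}$. If $H>1/2$, we use $\|S_{st}\|_2\le Ch^{3H-1}(t-s)$. In both cases $\|S_{st}\|_2\le Ch^{\rho+2\eta}(t-s)^{\alpha+\beta}$, and Lemma \ref{union}(i) applies.

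\emph{Step 2: the sum $A$.} By Lemma \ref{area}(ii),
\[
\|A^{ij}_{st}\|_2\le Ch^\rho(t-s)^{1/2},\qquad\|A^{ij}_{st}\|_*\le Ch^{2H}N^\beta=Ch^{\rho+\eta}(t-s)^\beta .
\]
So \eqref{bern} with $x=y\log n$ and Lemma \ref{union}(ii) give $\|A\|_\beta\le\Theta h^\rho\sqrt{\log n}$.

For the $L^p$ bound, let $I$ range over the blocks $[t_{q2^e},t_{(q+1)2^e}]\subset[0,1]$, with integers $q,e\ge0$. If $\eta p>1$, then $\sum_I|I|^{\eta p}\le C$, so $\max_I|A_I|/|I|^\beta$ has $L^p$ norm $O(h^\rho)$. Every grid interval is a union of non-overlapping blocks, with at most two of each length. Hence $\|A\|_\beta$ has $L^p$ norm $O(h^\rho)$ as well.

\emph{Step 3: the sums $P$ and $Q$.} Let $H>1/2$. Then $B$ is $(H-\eta)$-H\"older and $H-\eta+\beta\ge\mu$. By \eqref{chen} and the sewing lemma, $\|P\|_\mu+\|Q\|_\mu\le\Theta\|A\|_\beta$, which suffices.

Let $H\le1/2$. Apply Lemma \ref{cond} with $v_k=\delta B^l_{st_k}$, so that $|v_k|\le\Theta(t-s)^\alpha$. Then \eqref{cond1} and Lemma \ref{union}(ii) give $\|P\|_{\alpha+\beta}\le\Theta h^\rho\sqrt{\log n}$. By \eqref{cond2}, $\|P_{st}\|_p\le C_ph^\rho(t-s)^{\alpha+\beta+2\eta}$. Decomposing $[s,t]$ into blocks and using \eqref{chen}, we get
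\[
\|P\|_{\alpha+\beta}\le C\max_I\frac{|P_I|}{|I|^{\alpha+\beta}}+\Theta\max_I\frac{|A_I|}{|I|^\beta},
\]
and the $L^p$ bound follows as in Step 2. For $Q$, take $v_k=\delta B^l_{t_{k+1}t}$.
\end{proof}

\subsection{A law of the logarithm}\label{sec:lol}
The function $r=r_1$ is continuous, even and positive definite. By Lemma \ref{area}(i), $\chi(u)=\sum_{k\in\mathbb Z}r(u+k)$ is continuous, even and $1$-periodic. We have $\chi(0)=\varsigma_H^2$, and we put $\bar\chi=\int_0^1\chi=\int_\R r\ge0$.

\begin{lemma}\label{const}
We have $\chi(0)-\bar\chi=\kappa_H^2$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $\chi$ are $\hat r(2\pi k)\ge0$. By Fej\'er's theorem, $\chi(0)-\bar\chi=\sum_{k\ne0}\hat r(2\pi k)$. With $\phi(\xi)=\int_0^1e^{\ii\xi s}ds$, the kernel $\frac12\sgn(t-s)$ on $[0,1]^2$ has Fourier transform
\[
\mathsf k(\xi,\xi')=\frac{\phi(\xi+\xi')-\phi(\xi')}{\ii\xi}-\frac12\phi(\xi)\phi(\xi').
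\]
The transforms of the step kernels that approximate $\ba_{01}$ converge to $\mathsf k$ pointwise. By \eqref{spec} they are Cauchy in $L^2(|\xi\xi'|^{1-2H}d\xi\,d\xi')$. Therefore
\[
r(x)=c_H^2\iint e^{\ii x(\xi+\xi')}|\mathsf k(\xi,\xi')|^2|\xi\xi'|^{1-2H}d\xi\,d\xi',
\]
and for almost every $\theta$,
\[
\hat r(\theta)=2\pi c_H^2\int_\R|\mathsf k(\xi,\theta-\xi)|^2|\xi(\theta-\xi)|^{1-2H}d\xi .
\]
Since $|\mathsf k|\le\min(1,3/|\xi|)$ and $1/4<H<1$, both sides are continuous at every $\theta\ne0$, so they agree there. Finally, if $\xi+\xi'=2\pi k\ne0$, then $\phi(\xi+\xi')=0$ and $|\mathsf k(\xi,\xi')|=|\sin\xi|/|\xi\xi'|$. This gives \eqref{kappa}.
\end{proof}

For a deterministic step function $w=(w_{ij})_{i<j}$ on $[0,1]$, set
\[
X_n=X_n(w)=h^{-\rho}\sum_{k=0}^{n-1}\sum_{i<j}w_{ij}(t_k)A^{ij}_k .
\]
By Lemma \ref{area}(ii),
\begin{equation}\label{Xn}
\|X_n\|_2\le C,\qquad\|X_n\|_*\le Cn^{\nu-1/2},\qquad\text{where }\nu<\tfrac12 .
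\end{equation}

\begin{lemma}\label{cov}
As $n,n'\to\infty$ with $n'/n\to1$,
\[
\E[X_nX_{n'}]=\int_0^1|w(t)|^2\chi((n'-n)t)\,dt+o(1).
\]
\end{lemma}

\begin{proof}
Let $n\le n'$ and $\lambda=n/n'$. By scaling and stationarity,
\[
\E[X_nX_{n'}]=\frac{\lambda^{-\rho}}n\sum_{q<n'}\sum_{k<n}w(k/n)\cdot w(q/n')\,r_\lambda(\lambda q-k).
\]
By Lemma \ref{area}(i), the terms with $|\lambda q-k|>R$ contribute $O(1/R)$. For all but $O(R)$ values of $q$, every integer $k$ with $|\lambda q-k|\le R$ lies in $[0,n)$ and satisfies $w(k/n)=w(q/n')$. Moreover $r_\lambda\to r$ locally uniformly, since the area is continuous in $L^2$. Hence
\[
\E[X_nX_{n'}]=\frac1{n'}\sum_{q<n'}|w(q/n')|^2\chi(\lambda q)+o(1).
\]
Now $\chi(\lambda q)=\chi((n'-n)q/n')$, because $\chi$ is even and periodic. As $\chi$ is uniformly continuous and $(n'-n)/n'\to0$, the sum differs from the integral by $o(1)$.
\end{proof}

\begin{proposition}\label{lol}
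Almost surely, $\limsup_nX_n(w)/\sqrt{2\log n}=\kappa_H\|w\|_{L^2([0,1])}$.
\end{proposition}

\begin{proof}
Assume $\|w\|_{L^2}=1$. The integral in Lemma \ref{cov} equals $\chi(0)$ if $n'=n$, and tends to $\bar\chi$ as $n'-n\to\infty$.

\emph{Step 1: upper bound.} Given $\eps>0$, there are $\theta>1$ and $n_0$ such that, for $n_0\le n$ and $n+n_0\le n'\le\theta n$,
\[
|\E X_n^2-\chi(0)|\le\eps,\qquad|\E[X_nX_{n'}]-\bar\chi|\le\eps .
\]
Let $\bar X_q$ be the average of $X_n$ over the integers $n\in[\theta^q,\theta^{q+1})$. The number of these integers tends to infinity, so for large $q$ and $n$ in this range,
\[
\E(X_n-\bar X_q)^2\le\chi(0)-\bar\chi+5\eps=\kappa_H^2+5\eps .
\]
Also $\|X_n-\bar X_q\|_*\le Cn^{\nu-1/2}$ by \eqref{Xn}. Inequality \eqref{bern} with $x=(1+\eps)\log n$ and the Borel--Cantelli lemma give
\[
\limsup_n\frac{|X_n-\bar X_q|}{\sqrt{2\log n}}\le\sqrt{(1+\eps)(\kappa_H^2+5\eps)} .
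\]
Since $\sum_qq^{-2}\E\bar X_q^4<\infty$, we have $\bar X_q=o(\sqrt q)=o(\sqrt{\log n})$ almost surely. Now let $\eps\to0$.

\emph{Step 2: lower bound.} For large $N$, put $q=\lfloor N/\log^2N\rfloor$ and
\[
F_a=X_{N+a\lfloor\log N\rfloor}=I_2(g_a),\qquad1\le a\le q .
\]
By Lemmas \ref{const} and \ref{cov}, $\E[F_aF_b]=C_{ab}+o(1)$ uniformly in $a,b$, where $C_{ab}=\bar\chi+\kappa_H^2\mathbf 1_{a=b}$. With $\mathsf D$ the Malliavin derivative,
\[
\Gamma_{ab}:=\tfrac12\langle\mathsf DF_a,\mathsf DF_b\rangle=\E[F_aF_b]+2I_2(g_a\,\tilde\otimes_1\,g_b).
\]
By \eqref{Xn}, $\|g_a\otimes_1g_b\|\le\|F_a\|_*\|g_b\|\le CN^{\nu-1/2}$. The equivalence of moments bounds the expected maximum of the last term over $a,b$ by $C_pq^{2/p}N^{\nu-1/2}$, for any $p$. Hence $e_N:=\E\max_{a,b}|\Gamma_{ab}-C_{ab}|\to0$.

Let $G_a=\sqrt{\bar\chi}\,\xi_0+\kappa_H\xi_a$, where the $\xi_a$ are standard normal and independent of each other and of $B$. For $\lambda>0$, the function $\varphi(x)=\lambda^{-1}\log\sum_ae^{\lambda x_a}$ satisfies $0\le\varphi(x)-\max_ax_a\le\lambda^{-1}\log q$ and $\sum_{a,b}|\partial_{ab}\varphi|\le2\lambda$. Integration by parts gives
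\[
\frac d{dt}\E\varphi\big(\sqrt t\,F+\sqrt{1-t}\,G\big)=\frac12\sum_{a,b}\E\Big[\partial_{ab}\varphi\big(\sqrt t\,F+\sqrt{1-t}\,G\big)(\Gamma_{ab}-C_{ab})\Big].
\]
Thus $|\E\max F_a-\E\max G_a|\le\lambda e_N+\lambda^{-1}\log q$, which is $o(\sqrt{\log N})$ for the best $\lambda$. Since $\log q\sim\log N$, we get $\E\max F_a\sim\kappa_H\sqrt{2\log N}$.

By the Poincar\'e inequality, $\Var(\max F_a)\le2\,\E\max\Gamma_{aa}=O(1)$. So $\max F_a/\sqrt{2\log N}\to\kappa_H$ in probability, and almost surely along a subsequence. This proves the lower bound.
\end{proof}

\section{Comparing the scheme with the flow}\label{sec:err}

\subsection{A pathwise estimate}\label{sec:path}
Put $g_{ijl}=DV_l\,f_{ij}$. For grid points $s<t$, define
\[
G_{st}(z)=f_{ij}(z)A^{ij}_{st}+f_{lij}(z)P^{lij}_{st}+g_{ijl}(z)Q^{ijl}_{st}+f_{ijl}(z)S^{ijl}_{st}.
\]
Under Hypothesis \ref{hyp} we have $f_{ij}\in C^2_b$ and $f_{ijl},g_{ijl}\in C^1_b$. The next result says that $G_{st}$ is the leading part of the error made by the scheme between $s$ and $t$. We write $Z=Z^n$.

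\begin{proposition}\label{davie}
There are constants $c_0\in(0,1]$ and $C$ such that, if $\Delta_n\le h^{2\alpha-\beta}$, then
\[
|\Phi_{st}(Z_s)-Z_t-G_{st}(Z_s)|\le C\Delta_n\tau_{st}^\mu
\]
for all grid points $s<t$ with $\tau_{st}\le c_0$.
\end{proposition}

\begin{proof}
Put $F_{st}=\Phi_{st}-G_{st}$. Let $s<t$ be grid points with $\tau=\tau_{st}\le1$. Since $\tau\ge h$, we have $\Delta_n\le\tau^{2\alpha-\beta}$. So $G_{st}$ and its derivative are bounded by $C\Delta_n\tau^\beta\le C\tau^{2\alpha}$. By Proposition \ref{flow}(a) and (b),
\begin{equation}\label{F}
F_{st}(z)=z+V_l(z)\delta B^l_{st}+O(\tau^{2\alpha}),\qquad\operatorname{Lip}(F_{st})\le1+C_1\tau^\alpha .
\end{equation}

\emph{Step 1: $F$ is almost a flow.} Let $u\in(s,t)$ be a grid point. The segment from $\Phi_{su}(z)$ to $F_{su}(z)$ lies within $C\tau^\alpha$ of $z$. On it, Proposition \ref{flow}(b) gives $D\Phi_{ut}=I+DV_l(z)\delta B^l_{ut}+O(\tau^{2\alpha})$. Therefore
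\[
\Phi_{ut}(F_{su}(z))=\Phi_{st}(z)-G_{su}(z)-g_{ijl}(z)A^{ij}_{su}\delta B^l_{ut}+O(\Delta_n\tau^{2\alpha+\beta}).
\]
By \eqref{F} and Taylor's formula,
\[
G_{ut}(F_{su}(z))=G_{ut}(z)+f_{lij}(z)\delta B^l_{su}A^{ij}_{ut}+O(\Delta_n\tau^{2\alpha+\beta}).
\]
Subtract the second identity from the first and use \eqref{chen}. As $2\alpha+\beta\ge\mu$, we obtain
\[
|F_{ut}(F_{su}(z))-F_{st}(z)|\le C_2\Delta_n\tau^\mu .
\]

\emph{Step 2: induction.} Let $R_{st}=|Z_t-F_{st}(Z_s)|$. If $t-s=h$, then $Z_t+G_{st}(Z_s)$ is the third order expansion in Proposition \ref{flow}(c). Since $4(H-\eta)\ge\rho+\mu$, this gives $R_{st}\le\Theta_0h^{\rho+\mu}\le\Delta_n\tau^\mu$. If $t-s>h$, let $u$ be a grid point nearest to the midpoint. By Step 1 and \eqref{F},
\[
R_{st}\le R_{ut}+(1+C_1\tau^\alpha)R_{su}+C_2\Delta_n\tau^\mu .
\]
We have $\tau_{su}^\mu+\tau_{ut}^\mu\le q\tau^\mu$ with $q=(1/3)^\mu+(2/3)^\mu<1$. Choose $c_0$ so that $q'=(1+C_1c_0^\alpha)q<1$. Induction on $t-s$ then gives the claim with $C=\max(1,C_2/(1-q'))$.
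\end{proof}

We shall combine this with the telescoping identity, valid for grid points $0=s_0<\dots<s_b$,
\begin{equation}\label{fan}
\cE^n_{s_b}=\sum_{a<b}\Big[\Phi_{s_{a+1}s_b}\big(\Phi_{s_as_{a+1}}(Z_{s_a})\big)-\Phi_{s_{a+1}s_b}(Z_{s_{a+1}})\Big].
\end{equation}

\subsection{Application to fBm}

\begin{proposition}\label{grid}
For all $n\ge2$, we have $\|\cE^n\|_{\alpha,\infty,1}\le\Theta\Delta_n$.
\end{proposition}

\begin{proof}
As $\cE^n$ is piecewise linear, it is enough to consider grid points. By Proposition \ref{delta} and \eqref{exps}, there is a random variable $n^*$ with all moments such that $\Delta_n\le h^{2\alpha-\beta}$ and $Mh\le c_0/2$ for all $n\ge n^*$.

Let $n\ge n^*$. Proposition \ref{davie} gives $|\Phi_{st}(Z_s)-Z_t|\le C\Delta_n\tau_{st}^\beta$ when $\tau_{st}\le c_0$. Each grid interval $[0,t]$ splits into at most $CM$ such intervals, so \eqref{fan} yields $\max_k|\cE^n_{t_k}|\le CLM\Delta_n$. Next, for $\tau_{st}\le c_0$,
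\[
|\delta\cE^n_{st}|\le|\Phi_{st}(Y_s)-\Phi_{st}(Z_s)-\cE^n_s|+|\Phi_{st}(Z_s)-Z_t|\le C\tau_{st}^\alpha|\cE^n_s|+C\Delta_n\tau_{st}^\beta .
\]
For $\tau_{st}>c_0$ we simply have $|\delta\cE^n_{st}|\le C\tau_{st}^\alpha\max_k|\cE^n_{t_k}|$. This proves the claim for $n\ge n^*$.

For $n<n^*$, the boundedness of the coefficients gives $\max_k|Z_{t_k}-y_0|\le\Theta n$. Hence $\|\cE^n\|_{\alpha,\infty,1}\le\Theta n^2\le\Theta(n^*)^{2+\rho}\Delta_n$, because $\Delta_n\ge h^\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The $L^p$ bound follows from Propositions \ref{delta} and \ref{grid}. For \eqref{main}, let $\hat Y^n$ be the piecewise linear interpolation of $Y$, so that $Y-Z^n=(Y-\hat Y^n)+\cE^n$.

Put $\ell(x)=x^H\sqrt{\log(e/x)}$. The modulus of continuity of fBm and Fernique's theorem give $|\delta B_{st}|\le\Theta\ell(t-s)$. By \eqref{YJ} and $2\alpha\ge H$, the same bound holds for $Y$. Hence $\sup_t|Y_t-\hat Y^n_t|\le\Theta\ell(h)$, which controls the H\"older quotients of $Y-\hat Y^n$ for $t-s\ge h$. For $t-s<h$ we use $|\delta Y_{st}|\le\Theta\ell(t-s)$ and $|\delta\hat Y^n_{st}|\le\Theta\ell(h)(t-s)/h$. Altogether,
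\begin{equation}\label{interp}
\|Y-\hat Y^n\|_{\gamma,\infty,1}\le\Theta h^{H-\gamma}\sqrt{\log n}.
\end{equation}
If $\gamma\le\alpha$, then $\|\cE^n\|_{\gamma,\infty,1}\le\Theta h^\rho\sqrt{\log n}$ by Propositions \ref{delta} and \ref{grid}. When $H\le1/2$ we can arrange $\gamma\le\alpha$ by taking $\eta$ small. If $H>1/2$ and $\gamma>\alpha$, piecewise linearity gives $\|\cE^n\|_{\gamma,\infty,1}\le\Theta h^{\alpha-\gamma}\Delta_n$, and $\rho+\alpha=2H-\eta\ge H$. In each case \eqref{main} follows.
\end{proof}

\subsection{Optimality of the error bound}
We now linearise the error on a coarse grid. For integers $K\ge2$ and $n\ge2K$, put $u_a=a/K$ and $s_a=\lceil nu_a\rceil/n$. Then $s_b-s_a\le2(u_b-u_a)$ for $a<b$. For $0\le b\le K$, define
\[
\Lambda^{n,K}_b=\sum_{a<b}\sum_{i<j}J_{u_{a+1},u_b}[V_i,V_j](Y_{u_a})\,A^{ij}_{s_as_{a+1}} .
\]

\begin{proposition}\label{lin}
On the event $\{K\ge2M/c_0\}$,
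\[
\max_b|\cE^n_{s_b}-\Lambda_b^{n,K}|\le\Theta K^{-\eta}\big(\Delta_n+h^\rho\cN_{n,K}\big)+\eps_{n,K}\Delta_n .
\]
Here $\eps_{n,K}\to0$ almost surely as $n\to\infty$ with $K$ fixed, and $\cN_{n,K}$ is the largest modulus of at most $CK^2$ subgaussian variables.
\end{proposition}

\begin{proof}
We may assume $n\ge n^*$. By the mean value formula, the $a$-th term of \eqref{fan} equals $\bar J_a\,(\Phi_{s_as_{a+1}}(Z_{s_a})-Z_{s_{a+1}})$, where $|\bar J_a|\le L$. Since $Z^n\to Y$ uniformly and $D\Phi$ is continuous, $\bar J_a\to J_{u_{a+1},u_b}$ as $n\to\infty$. Proposition \ref{davie} thus gives
\[
\cE^n_{s_b}=\sum_{a<b}J_{u_{a+1},u_b}G_{s_as_{a+1}}(Y_{u_a})+O(\Theta K^{1-\mu}\Delta_n)+o(1)\Delta_n .
\]
The terms of $G$ containing $A$ add up to $\Lambda^{n,K}_b$. By Proposition \ref{delta}, those containing $S$ are $O(\Theta Kh^\eta\Delta_n)$. If $H>1/2$, the same proposition bounds those containing $P$ and $Q$ by $\Theta K^{1-\mu}\Delta_n$.

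Let $H\le1/2$. For fixed indices $l,i,j$, the terms containing $P$ have the form $\sum_{a<b}c_aP_a$, with $P_a=P^{lij}_{s_as_{a+1}}$ and $c_a=J_{u_{a+1},u_b}f_{lij}(Y_{u_a})$. By \eqref{YJ}, $|c_a|\le\Theta$ and $|c_a-c_{a'}|\le\Theta|u_a-u_{a'}|^\alpha$. The partial sum $\Pi_{aa'}=\sum_{a\le e<a'}P_e$ is of the type in Lemma \ref{cond}, with weights bounded by $\Theta K^{-\alpha}$. Using $u_{a'}-u_a\ge1/K$, $\mu-\alpha\ge\beta$ and $2\alpha+\beta\ge\mu+\eta$, we get
\[
|\Pi_{aa'}|\le\Theta h^\rho\cN_{n,K}K^{-\alpha}(u_{a'}-u_a)^\beta\le\Theta h^\rho\cN_{n,K}K^{-\eta}(u_{a'}-u_a)^{\mu-\alpha}.
\]
The increment $R_{aa'}=\sum_{a\le e<a'}(c_e-c_a)P_e$ vanishes for $a'=a+1$ and satisfies $\delta R_{aa'a''}=(c_{a'}-c_a)\Pi_{a'a''}$. The sewing lemma on the grid $(u_a)$ gives
\[
\Big|\sum_{a<b}c_aP_a\Big|=|c_0\Pi_{0b}+R_{0b}|\le\Theta h^\rho\cN_{n,K}K^{-\eta},
\]
where $c_0$ here is the first of the weights $c_a$. The terms containing $Q$ are treated in the same way.
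\end{proof}

Union bounds show that
\begin{equation}\label{NK}
\limsup_{n\to\infty}\frac{\cN_{n,K}}{\sqrt{\log n}}\le2\quad\text{a.s.},\qquad\E\,\cN_{n,K}\le C\sqrt{\log K}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $K$. The functions $w$ that are constant on each $[u_a,u_{a+1})$ form a finite-dimensional space. Almost surely, Proposition \ref{lol} holds for all such $w$ with rational values. In particular, the linear forms $w\mapsto X_n(w)/\sqrt{2\log n}$ are bounded uniformly in $n$. By density, the proposition holds almost surely for all $w$ in this space at once, so we may apply it to random $w$.

For a unit vector $e\in\R^d$, we have $h^{-\rho}\langle e,\Lambda_b^{n,K}\rangle=X_n(w)$ for such a $w$, with $\|w\|_{L^2}^2=\langle e,\Sigma^K_be\rangle$ and
\[
\Sigma_b^K=\frac1K\sum_{a<b}\sum_{i<j}\big(J_{u_{a+1},u_b}[V_i,V_j](Y_{u_a})\big)^{\otimes2}.
\]
Letting $e$ range over finer and finer finite nets of the sphere, we obtain
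\[
\limsup_n\frac{\max_b|\Lambda^{n,K}_b|}{h^\rho\sqrt{2\log n}}=\kappa_H\max_b\|\Sigma_b^K\|^{1/2}.
\]
Proposition \ref{grid} gives $0\le\max_k|\cE^n_{t_k}|-\max_b|\cE^n_{s_b}|\le\Theta K^{-\alpha}\Delta_n$. Combining this with Propositions \ref{delta} and \ref{lin} and with \eqref{NK}, we find for $K\ge2M/c_0$ that
\[
\bigg|\limsup_n\frac{\max_k|\cE^n_{t_k}|}{h^\rho\sqrt{2\log n}}-\kappa_H\max_b\|\Sigma_b^K\|^{1/2}\bigg|\le\Theta K^{-\eta}.
\]
As $K\to\infty$, $\max_b\|\Sigma^K_b\|\to\sup_t\|\Sigma_t\|$ by the uniform continuity of $J$ and $Y$. This proves the first assertion. If $H<1/2$, then $H>\rho$, and \eqref{interp} with $\gamma=0$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Propositions \ref{delta} and \ref{grid}, the paths $h^{-\rho}\cE^n$ are tight. It remains to identify the limit at rational times.

Fix $K$ and consider the variables $h^{-\rho}A^{ij}_{s_as_{a+1}}$ with $i<j$ and $a<K$. By Lemma \ref{cov} with $n'=n$ and polarisation, their covariance matrix tends to $\varsigma_H^2K^{-1}I$. By \eqref{Xn}, the contractions of their kernels tend to zero. The Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP} shows that, jointly with any finite family of values of $B$, they converge in law to the variables $\varsigma_H\delta W^{ij}_{u_au_{a+1}}$, with $W$ independent of $B$. The convergence is therefore stable with respect to $\sigma(B)$, and $(h^{-\rho}\Lambda_b^{n,K})_b$ converges stably to
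\[
U^K_{u_b}=\varsigma_H\sum_{a<b}\sum_{i<j}J_{u_{a+1},u_b}[V_i,V_j](Y_{u_a})\,\delta W^{ij}_{u_au_{a+1}} .
\]
Let $K\to\infty$ along the factorials. For rational $t$, the conditional variance of $U^K_t-U_t$ given $B$ tends to zero, so $U^K_t\to U_t$ in probability. Finally, $|\cE^n_{u_b}-\cE^n_{s_b}|\le\Theta h^\alpha\Delta_n$ and $\E\Delta_n\le Ch^\rho$. So Proposition \ref{lin} and \eqref{NK} give, for every $\eps>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\Big(h^{-\rho}\max_b|\cE^n_{u_b}-\Lambda^{n,K}_b|>\eps\Big)=0 .
\]
Hence the finite-dimensional distributions of $(B,h^{-\rho}\cE^n)$ at rational times converge to those of $(B,U)$.
\end{proof}

\end{document}
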